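\documentclass[a4paper]{amsart}
\usepackage{mathtools,amssymb}

\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GC}{\mathrm{GC}}
\newcommand{\EGC}{\mathrm{EGC}}
\newcommand{\FGC}{\mathrm{FGC}}
\newcommand{\coH}{\mathcal{H}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ori}{or}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{Graph cohomology from Eulerian graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the cohomology of Kontsevich's graph complex, even or odd, is a direct summand of the cohomology of a complex of decorated Eulerian graphs. There, a class lying $k$ degrees above the bottom degree has exactly $k+2$ vertices, whatever its loop order. The Eulerian complex is the graph complex of homotopy Lie triple systems. We identify its whole cohomology with the cohomology of graphs carrying a non-zero flow modulo $2$.
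\end{abstract}

\maketitle

\section{Introduction}

\subsection{General remarks}

Kontsevich's graph complex $\GC_n$ \cite{Kont} is spanned by connected graphs with at least trivalent vertices, and its differential splits vertices. A graph with $v$ vertices and $e$ edges has loop order $g=e-v+1$ and degree $e-ng$. The differential preserves $g$, and up to degree shifts only the parity of $n$ matters.

To treat both parities at once we grade by
$$
k\coloneqq e-2g,
$$
which is the usual degree of $\GC_2$. We write $\coH^k(\GC_n^g)$ for the cohomology in this grading and in loop order $g$.

For $g\geq3$ the cohomology lives in the range $0\leq k\leq g-3$. For even $n$ the part $k=0$ is the Grothendieck--Teichm\"uller Lie algebra $\mathfrak{grt}_1$ \cite{Will}, now known to be free on generators of weights $3,5,7,\dots$ \cite{Brown,OAI}. For odd $n$ that part is two-dimensional \cite{NW}. Much less is known in other degrees. Extra differentials force classes to come in pairs \cite{KWZ,TZ}, and the Euler characteristic shows that their number grows super-exponentially \cite{Bor}.

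\subsection{Eulerian graph complex}

A class in $\coH^k(\GC_n^g)$ is a combination of graphs with $g+k+1$ vertices. We replace these by graphs whose number of vertices does not depend on $g$.

Call a connected graph \emph{Eulerian} if all its valences are even and at least $4$. We decorate each vertex of valence $2\ell$ by a representation $T_{2\ell}$ of the symmetric group of its half-edges. The dimensions of $T_4,T_6,T_8,\dots$ are the tangent numbers $2,16,272,\dots$. Decorated Eulerian graphs of loop order $g$ span a complex $\EGC_n^g$, which we grade by the number of vertices.

We compare it with the complex $\FGC_n^g$ of ordinary graphs equipped with a non-zero class in $H_1(\Gamma;\F_2)$, graded by $k$. Both complexes are defined in Section \ref{s:def}.

\begin{thm}\label{thm:main}
For all integers $n$ and $k$ and all $g\geq2$ there is an isomorphism
$$
\coH^k(\FGC_n^g)\cong\coH^{k+2}(\EGC_n^g).
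$$
The graph cohomology $\coH^k(\GC_n^g)$ is a canonical direct summand of this space.
\end{thm}

The trees of Kontsevich's complex resolve the operad of Lie algebras. In the same way, the trees of $\EGC_n$ resolve the operad of Lie triple systems, that is, of infinitesimal symmetric spaces (Proposition \ref{prop:LTS}). So the theorem relates the graph complexes of two different operads, in all degrees and loop orders.

This falls short of the main problem of the subject. The theorem gives a new model for graph cohomology, but it does not determine any new Betti number of $\GC_n$.

\subsection{Related constructions}

The closest earlier model is the Harrison complex of the Drinfeld--Kohno Lie algebras \cite{Tur,Will}; see also \cite{NW}. It also contains the graph cohomology, and it uses $k+3$ strands in degree $k$. Its cochains are Lie words rather than graphs with decorated vertices.

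The cancellation in Lemma \ref{lem:hub} is the one used by Kontsevich and by Lambrechts and Voli\'c \cite{LV} for the graph operad. A related contractibility statement for repeated markings is in \cite{CGP}. Graphs with a marked even subgraph index the strata of the moduli space of spin curves \cite{CMP}. Lie triple systems are studied as a Veronese power of the Lie operad, together with their Koszul dual, in \cite{DMR}. We make no claim of novelty for the statements about trees. The new part is the comparison in positive loop order.

\subsection{Sketch of the proof}

Every graph of loop order $g$ has exactly $2^g-1$ non-zero flows modulo $2$, and contracting an edge does not change the set of flows. Summing over all of them therefore makes $\GC_n^g$ a direct summand of $\FGC_n^g$.

Next we filter by the number of edges in the flow. The first differential acts only on the other edges. These form connected pieces, which we call clusters, and collapsing each cluster to a point leaves a graph with even valences.

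Clusters that contain a cycle turn out to form an acyclic complex. Clusters that are trees have homology in a single degree, and this homology is $T_{2\ell}$. Hence the first page of the spectral sequence is a single row, and that row is the Eulerian complex.

\subsection*{Structure of the paper}

The complexes are defined in Section \ref{s:def}. Section \ref{s:clusters} computes the homology of clusters. Section \ref{s:proof} proves the theorem and draws its consequences. Appendix \ref{a:ex} checks the smallest case by hand.

\section{Graph complexes}\label{s:def}

We work over a field $\K$ of characteristic zero. It is convenient to contract edges rather than split vertices. We therefore define chain complexes $G_n^g$, $F_n^g$ and $E_n^g$, and let $\GC_n^g$, $\FGC_n^g$ and $\EGC_n^g$ be their duals. All of them are finite-dimensional, so all spectral sequences below converge.

\subsection{Kontsevich's graph complex}

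Graphs may have multiple edges and tadpoles. Automorphisms act on half-edges, so a tadpole can be flipped. The \emph{orientation line} of a graph $\Gamma$ is
$$
\ori(\Gamma)\coloneqq\det\K^{E(\Gamma)}\otimes\bigl(\det H_1(\Gamma;\K)\bigr)^{\otimes n}.
$$
Automorphisms act on $\det H_1$ by $\pm1$, so only the parity of $n$ matters. Let
$$
G_n^g\coloneqq\bigoplus_\Gamma\ori(\Gamma)_{\Aut\Gamma},
$$
where the sum runs over isomorphism classes of connected graphs of loop order $g$ with all valences at least $3$.

The differential is the sum of the contractions $\Gamma\mapsto\Gamma/a$ of all edges $a$ that are not tadpoles. On orientations it sends $a\wedge\omega$ to $\omega$ and uses the canonical isomorphism $H_1(\Gamma)\cong H_1(\Gamma/a)$.

For odd $n$ these orientations are equivalent to the usual ones \cite{CV}. Allowing tadpoles does not change the cohomology for $g\geq2$ \cite[Proposition 3.4]{Will}.

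\subsection{Graphs with a flow}

A \emph{flow} on $\Gamma$ is an element $c\in H_1(\Gamma;\F_2)$. Equivalently, it is a set of edges that has an even number of half-edges at every vertex. We call the edges in $c$ \emph{flow edges} and the others \emph{zero edges}. Let
$$
F_n^g\coloneqq\bigoplus_\Gamma\Bigl(\ori(\Gamma)\otimes\K\bigl[H_1(\Gamma;\F_2)\setminus\{0\}\bigr]\Bigr)_{\Aut\Gamma},
$$
with the same graphs and the same differential as before. Contracting $a$ sends the flow $c$ to $c\setminus\{a\}$.

\begin{lem}\label{lem:transfer}
The complex $G_n^g$ is a direct summand of $F_n^g$.
\end{lem}
\begin{proof}
Put $\tau(\Gamma)=\sum_{c\neq0}(\Gamma,c)$ and $\pi(\Gamma,c)=\Gamma$. Isomorphisms of graphs and contractions of non-tadpole edges induce bijections on non-zero flows. So both maps are well defined on co-invariants and commute with the differential. Finally, $\pi\tau$ is multiplication by $2^g-1$.
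\end{proof}

\subsection{Clusters}

Let $I$ be a non-empty set with an even number $2\ell$ of elements. An \emph{$I$-cluster} is a connected graph with hairs labeled bijectively by $I$, such that
\begin{itemize}
\item every vertex carries an even number of hairs, possibly none;
\item every vertex has valence at least $3$, hairs included.
\end{itemize}
Hairs do not count as edges, and isomorphisms must preserve their labels.

Oriented $I$-clusters of loop order $h$ span a complex $C(I,h)$ under edge contraction, graded by the number of edges. There are no clusters with $\ell=1$ and $h=0$. For $\ell\geq2$ we put
$$
T(I)\coloneqq H_{\ell-1}\bigl(C(I,0)\bigr),
$$
considered as a graded vector space in degree $\ell-1$. This is the representation $T_{2\ell}$ from the introduction.

Given a tree cluster with a hair $i\in I$ and another with a hair $j\in I'$, we can delete these two hairs and identify the vertices that carried them. The merged vertex again has an even number of hairs. The operation commutes with edge contractions, so it induces a map
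\begin{equation}\label{eq:comp}
T(I)\otimes T(I')\rightarrow T\bigl((I\sqcup I')\setminus\{i,j\}\bigr).
\end{equation}

\subsection{Eulerian graphs}

For a vertex $x$ let $I_x$ be its set of half-edges. Define
$$
E_n^g\coloneqq\bigoplus_\Lambda\Bigl(\ori(\Lambda)\otimes\bigotimes_{x\in V(\Lambda)}T(I_x)\Bigr)_{\Aut\Lambda},
$$
where $\Lambda$ runs over isomorphism classes of Eulerian graphs of loop order $g$. The factors $T(I_x)$ are permuted with Koszul signs.

The differential is the sum over all non-tadpole edges $\{i,j\}$ of the map that contracts the edge and applies \eqref{eq:comp} to the two decorations. It lowers the number of vertices by one. It squares to zero because, as we will see in Section \ref{s:proof}, it is a differential in a spectral sequence.

\section{The homology of clusters}\label{s:clusters}

\subsection{Graphs with special vertices}

Let $S$ be a non-empty finite set. Consider connected graphs of loop order $h$ that have \emph{special} vertices labeled bijectively by $S$, of arbitrary valence, and any number of unlabeled \emph{ordinary} vertices of valence at least $3$. Oriented as above, they span a complex $D(S,h)$. Its differential contracts the non-tadpole edges that have at least one ordinary end. Merging an ordinary vertex with a special one gives a special vertex.

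\begin{lem}\label{lem:hub}
For $h\geq1$ the complex $D(S,h)$ is acyclic.
\end{lem}
\begin{proof}
Fix a special vertex $p\in S$. It is not isolated, because the graph is connected and has an edge. So each graph is of exactly one of the following types:
\begin{itemize}
\item[(A)] $p$ is univalent and its neighbor is ordinary;
\item[(B)] $p$ has valence at least $2$;
\item[(C)] $p$ is univalent and its neighbor is special.
\end{itemize}

The edge at $p$ in a graph of type (C) is never contracted, so these graphs span a sub-complex. Contracting an edge from $p$ to an ordinary vertex raises the valence of $p$. So the graphs of type (B) also span a sub-complex.

The quotient of $D(S,h)$ by type (C) is therefore the mapping cone of the part of the differential that goes from type (A) to type (B). This part contracts the unique edge at $p$. It is an isomorphism: its inverse moves all half-edges at $p$ to a new ordinary vertex and joins that vertex to $p$. The new vertex is at least trivalent, and the construction identifies automorphism groups and orientation lines. Hence the quotient is acyclic.

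Deleting $p$ and its edge identifies the sub-complex of type (C), up to a degree shift, with
$$
\bigoplus_{q\in S\setminus\{p\}}D(S\setminus\{p\},h),
$$
where $q$ is the neighbor of $p$. This is zero for $|S|=1$, and the lemma follows by induction on $|S|$.
\end{proof}

\begin{prop}\label{prop:loops}
For $h\geq1$ the complex $C(I,h)$ is acyclic.
\end{prop}
\begin{proof}
Filter by the number of vertices that carry hairs. A contraction lowers this number if both ends of the edge carry hairs, and preserves it otherwise. So the differential of the associated graded complex preserves the partition of $I$ according to which hairs share a vertex.

The blocks of this partition have even size. A vertex with hairs has at least two of them, and it meets an edge because $h\geq1$. Its valence condition therefore holds automatically. Regarding such vertices as special, we identify the associated graded complex with $\bigoplus_S D(S,h)$, where $S$ runs over the partitions of $I$ into non-empty even blocks. Now apply Lemma \ref{lem:hub}.
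\end{proof}

\subsection{Trees}

We use two standard facts about posets.
\begin{enumerate}
\item An order preserving map $u\colon Q\to P$ of finite posets is a homotopy equivalence if $u^{-1}(P_{\leq B})$ is contractible for every $B\in P$ \cite[Proposition 1.6]{Qui}.
\item Let $R\subseteq\{1,\dots,m-1\}$ be non-empty. The poset of subsets of an $m$-element set whose sizes lie in $R$ is homotopy equivalent to a wedge of spheres of dimension $|R|-1$. The number of spheres is the number of permutations of $m$ letters with descent set $R$ \cite{Bjo,Sta}.
\end{enumerate}

\begin{prop}\label{prop:trees}
Let $|I|=2\ell\geq4$. The homology of $C(I,0)$ is concentrated in degree $\ell-1$. Its dimension is the number of alternating permutations of $2\ell-1$ letters.
\end{prop}
\begin{proof}
Choose $r\in I$ and put $J=I\setminus\{r\}$. Each edge of a tree separates a set of hairs $B\subset J$ from $r$. In this way, trees with hairs $I$ and all valences at least $3$ correspond bijectively to \emph{nested families} of subsets $B\subset J$ with $2\leq|B|\leq2\ell-2$. Nested means that any two members are disjoint or one contains the other.

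If every vertex has an even number of hairs, then all members of the family have even size. The converse holds too. Indeed, the number of hairs at a vertex is obtained from the size of a member, or from $|I|$ for the vertex carrying $r$, by subtracting sizes of other members.

Let $P$ be the poset of non-empty even subsets of $J$. Since $|J|=2\ell-1$, they all satisfy the size restriction above. Let $X$ be the simplicial complex with vertex set $P$ whose simplices are the nested families. Contracting an edge removes a member from the family, and a tree with labeled hairs has no automorphisms. Therefore
$$
H_j\bigl(C(I,0)\bigr)\cong\widetilde H_{j-1}(X;\K).
$$

The union of a non-empty nested family is the disjoint union of its maximal members, so it has even size. Taking unions thus defines an order preserving map $u$ from the face poset of $X$ to $P$. The preimage $u^{-1}(P_{\leq B})$ is the face poset of the complex of nested families of even subsets of $B$. That complex is a cone with apex $B$. By (1), $X$ is homotopy equivalent to $P$.

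It remains to apply (2) with $m=2\ell-1$ and $R=\{2,4,\dots,2\ell-2\}$. The spheres have dimension $\ell-2$, and the permutations with descent set $R$ are the alternating ones.
\end{proof}

\section{Collapsing the zero edges}\label{s:proof}

\subsection{The spectral sequence}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Filter $F_n^g$ by the number $p$ of flow edges, and let $q$ be the number of zero edges. The differential on page zero contracts zero edges only.

Given a graph with a flow $(\Gamma,c)$, cut every flow edge into two hairs. Each connected component of the result has a hair, because $\Gamma$ is connected and $c\neq0$. Each vertex has an even number of hairs, because $c$ is a flow. So the components are clusters.

Collapsing each cluster in $\Gamma$ to a point gives a connected graph $\Lambda$ with $p$ edges and positive even valences. Its vertex $x$ is weighted by the loop order $h_x$ of the corresponding cluster $K_x$, and
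$$
g=\dim H_1(\Lambda)+\sum_x h_x .
$$
Conversely, inserting arbitrary $I_x$-clusters at the vertices of such a $\Lambda$ gives a connected, at least trivalent graph with a non-zero flow.

The edges of $\Gamma$ are those of $\Lambda$ together with those of the $K_x$. There is also a natural exact sequence
$$
0\to\bigoplus_xH_1(K_x)\to H_1(\Gamma)\to H_1(\Lambda)\to0 .
$$
Together these give $\ori(\Gamma)\cong\ori(\Lambda)\otimes\bigotimes_x\ori(K_x)$, with the usual signs for permuting determinant lines. So page zero is the direct sum of the complexes
\begin{equation}\label{eq:E0}
\Bigl(\ori(\Lambda)\otimes\bigotimes_{x\in V(\Lambda)}C(I_x,h_x)\Bigr)_{\Aut(\Lambda,h)}
\end{equation}
over all isomorphism classes of such weighted graphs $(\Lambda,h)$.

In characteristic zero, taking co-invariants of a finite group is exact. By the K\"unneth formula and Proposition \ref{prop:loops}, the complex \eqref{eq:E0} is acyclic unless all $h_x$ vanish. If they all vanish, the complex is zero unless all valences of $\Lambda$ are at least $4$. In the remaining case $\Lambda$ is an Eulerian graph of loop order $g$, and Proposition \ref{prop:trees} replaces each factor $C(I_x,0)$ by $T(I_x)$. So the first page is $E_n^g$ as a vector space.

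The differential on the first page is induced by contracting one flow edge. There are two cases.
\begin{itemize}
\item The edge joins two different clusters. Its contraction is the operation that defines \eqref{eq:comp}.
\item The edge is a tadpole of $\Lambda$. Then either it is a tadpole of $\Gamma$ and is not contracted, or its contraction creates a cluster of loop order $1$. In the latter case the result lies in an acyclic summand \eqref{eq:E0}, so it is zero on the first page.
\end{itemize}
Hence the first page is $E_n^g$ as a complex.

Let $\Lambda$ have $V$ vertices, of valences $2\ell_x$. On the first page we have
$$
p=V+g-1,\qquad q=\sum_x(\ell_x-1)=p-V=g-1 .
$$
So the first page lies in the single row $q=g-1$. There are no higher differentials and no extension problems, and the homology of $F_n^g$ is the homology of $E_n^g$. The gradings are related by
$$
k=p+q-2g=V-2 .
$$
Dualizing gives the isomorphism in the theorem. The statement about $\GC_n^g$ now follows from Lemma \ref{lem:transfer}.
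\end{proof}

\begin{cor}
For even $n$, the two-vertex cohomology $\coH^2(\EGC_n^g)$ contains the weight $g$ part of $\mathfrak{grt}_1$, so its dimension grows at least exponentially. For every $n$, the total dimension of $\coH(\EGC_n^g)$ grows super-exponentially along even $g$.
\end{cor}
\begin{proof}
The corresponding statements for $\GC_n$ are proven in \cite{Will,Brown} and in \cite{Bor}.
\end{proof}

\subsection{Lie triple systems}

Let $\mathrm{Lie}(\!(I)\!)$ be the space of trivalent trees with hairs $I$ modulo the antisymmetry and IHX relations. Recall that the complex of all at least trivalent trees with hairs $I$ has cohomology $\mathrm{Lie}(\!(I)\!)$, up to a sign twist, and that it lies in the top degree \cite{GK}.

For even $|I|$ these spaces consist of the multilinear Lie words in an odd number of letters. They form the cyclic operad of Lie triple systems. The next proposition explains why we call $\EGC_n$ the graph complex of homotopy Lie triple systems.

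\begin{prop}\label{prop:LTS}
Let $|I|=2\ell\geq4$. Consider trees with hairs $I$ whose vertices have even valence at least $4$ and are decorated by $T$, with the differential given by \eqref{eq:comp}. The homology of this complex is concentrated on four-valent trees. Up to a sign twist, it is dual to $\mathrm{Lie}(\!(I)\!)$.
\end{prop}
\begin{proof}
An ordinary tree with hairs $I$ has exactly one flow that contains all its hairs. Its flow edges are the edges that separate $I$ into two odd parts.

Filter the complex of ordinary trees by the number of these edges, and argue as in the proof of Theorem \ref{thm:main}. All clusters are trees, so by Proposition \ref{prop:trees} the first page is the complex of decorated trees. It lies in the single row $q=\sum_x(\ell_x-1)=\ell-1$. The two complexes therefore have the same homology.

The homology of ordinary trees lies on trees with $2\ell-3$ edges. This corresponds to $p=\ell-2$, that is, to decorated trees with $\ell-1$ vertices. All of these vertices are four-valent.
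\end{proof}

\appendix

\section{The smallest example}\label{a:ex}

For $I=\{1,2,3,4\}$ the complex $C(I,0)$ is spanned by the corolla and by the three trees $t_{12|34}$, $t_{13|24}$, $t_{14|23}$. Each of the three contracts to the corolla. So $T(I)$ is the plane of combinations of the three trees whose coefficients add up to zero.

The only Eulerian graph of loop order $2$ is a single vertex with two tadpoles, say $\{1,2\}$ and $\{3,4\}$. A basis of $T(I)$ is
$$
a=2t_{12|34}-t_{13|24}-t_{14|23},\qquad b=t_{13|24}-t_{14|23}.
$$
Flipping a tadpole fixes $a$ and negates $b$. The exchange of tadpoles $(13)(24)$ fixes both vectors.

For even $n$ the exchange acts on the orientation line by $-1$. So the co-invariants vanish and $E_n^2=0$.

For odd $n$ the exchange acts on the orientation line by $+1$, and a flip acts by $-1$. So $E_n^2$ is spanned by $b$. This graph has one vertex, which corresponds to $k=-1$, that is, to three edges.

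This agrees with the cohomology of $\GC_n^2$. It is zero for even $n$, and for odd $n$ it is spanned by the theta graph.

\end{document}
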